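# Surface superconductivity on the prism facets of UPt₃: field direction and the limits of the ideal $H_{c3}$ ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface critical field of a specular prism facet of UPt₃ is analyzed in Ginzburg-Landau theory, without expanding in the gradient coupling $u$ of the $E$ models. For basal-plane fields, the rule that each order parameter component has $H_{c3}/H_{c2}$ equal to 1 or 1.695 is proved at all temperatures for $|u|\le0.46$. It is shown to fail for $0.49\le|u|\le0.6$, where a surface state modulated along the field appears although the bulk state is unmodulated. For every other field direction in the facet, the ratio rises above 1.695 just below $T_c$ when the surface supports the higher-$T_c$ component, and its initial slope is found in closed form. A bound is also obtained on the cusp of $H_{c3}$ under a small tilt of the field. It separates the $E$ and $AB$ models in a geometry where their $H_{c3}(T)$ curves coincide.

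## I. Introduction

The multiple superconducting phases of UPt₃ are usually attributed to an order parameter with two components. A surface can act differently on the two, so the surface critical field $H_{c3}$ carries information about their symmetry. In this paper we ask how far the conventional ratio $H_{c3}/H_{c2}=1.695$ [1] survives when the components are coupled.

Two families of models are relevant. In the $E$ models [2], the components span one representation and are coupled by gradient terms of dimensionless strengths $u$ and $v$. A symmetry breaking field (SBF) splits their transition temperatures. In the $AB$ models [3], the components belong to different representations and are uncoupled at quadratic order. The refined $E_{2u}$ model of Sauls [4] has the $AB$ form when its small gradient couplings are neglected.

Keller *et al.* observed surface superconductivity on the prism facets of a whisker [5]. Samokhin derived the specular boundary conditions and treated $\mathbf H\parallel\hat{\mathbf c}$ [6]. Agterberg and Walker treated basal-plane fields to first order in $u$, where the components decouple, and included diffuse scattering [7].

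The work closest to ours is that of Chen and Garg [8]. They concluded that for basal-plane fields each component has the ratio 1 or 1.695. We call this the ideal-ratio rule. It requires that the nucleating state have no wavevector $k$ along the field. For prism facets they checked this numerically at $|u|=0.46$, over a finite range of fields. They left open both the onset of "$k$-mixing" on these facets and the dependence of $H_{c3}$ on the field direction within a facet. We address both questions.

Section II sets up the eigenvalue problem, and Sec. III gives the $AB$ results needed for comparison. The $E$ models are treated in Sec. IV, with the one-dimensional estimates deferred to the Appendix. The results are collected in Table II of Sec. V. Our only numerical inputs are two published constants of the one-component problem.

## II. Basic theory

### A. One-component superconductors

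For real functions on $x>0$, put $\tau=x-\xi$ and
$$q_c[f]=\int_0^\infty(c^2f'^2+\tau^2f^2)\,dx .$$
Let $\mu(\xi)$ be the lowest eigenvalue of $q_1$ with the Neumann condition, and $\varphi_\xi$ its normalized eigenfunction. Let $\lambda(\xi)$ be the lowest eigenvalue with the Dirichlet condition. For $q_c$ these eigenvalues become $c\mu(\xi/\sqrt c)$ and $c\lambda(\xi/\sqrt c)$.

We use the following known facts [9,10]. The function $\lambda$ is decreasing and exceeds 1. For $\xi>0$ we have $\mu<1$, and $\mu\to1$ as $\xi\to\infty$. Further,
$$\mu'=(\xi^2-\mu)\,\varphi_\xi(0)^2. \tag{2.1}$$
The only critical point of $\mu$ is its minimum $\xi_0$. With $\varphi=\varphi_{\xi_0}$,
$$\Theta\equiv\mu(\xi_0)=\xi_0^2=0.590106,\qquad \varphi(0)=0.87304,$$
$$\mu_2\equiv\tfrac12\mu''(\xi_0)=\xi_0\varphi(0)^2=0.5855 .$$
The conventional ratio is $1/\Theta$. If the field makes a small angle $\nu$ with the surface, $\Theta$ is replaced by [11]
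$$\Theta+\sqrt{\mu_2}\,|\nu|+o(\nu). \tag{2.2}$$

Our lower bounds rest on the standard factorization identity
$$\|cf'+Vf\|^2=\int_0^\infty\left[c^2f'^2+(V^2-cV')f^2\right]dx-cV(0)f(0)^2 . \tag{2.3}$$

### B. Two-component superconductors

The quadratic free energy density of the $E$ models is
$$\sum_i\alpha_0(T-T_i)|\eta_i|^2+\kappa_1|D_i\eta_j|^2+\kappa_2|D_i\eta_i|^2+\kappa_3(D_i\eta_j)^*D_j\eta_i+\kappa_4|D_z\eta_i|^2,$$
with $i,j$ summed over $x,y$. The $T_i$ take the two values $T_+>T_-$. As in Ref. [8], define
$$\kappa_b=\kappa_1+\frac{\kappa_2+\kappa_3}2,\quad u=\frac{\kappa_2+\kappa_3}{2\kappa_b},\quad v=\frac{\kappa_2-\kappa_3}{2\kappa_b},\quad w=\frac{\kappa_4}{\kappa_b}.$$
We assume the stability conditions $w>0$, $v<1$, $1+v>2|u|$.

The sample occupies $x>0$, where $\hat{\mathbf x}$ is either $\hat{\mathbf a}$ or $\hat{\mathbf a}^*$, and $\hat{\mathbf z}=\hat{\mathbf c}$. At a specular facet one component, $\eta_D$, vanishes, while the other, $\eta_N$, is free [6,8]. This covers $E_{1g}$, $E_{2g}$, and the odd-parity states with $\mathbf d\parallel\hat{\mathbf c}$. Following Ref. [8], we say that the surface and SBF act *in concert* if $\eta_N$ has the higher transition temperature, and *in opposition* otherwise. Put
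$$s=\begin{cases}u,&\eta_N=\eta_x,\\-u,&\eta_N=\eta_y,\end{cases}\qquad c_N=\sqrt{1+s},\quad c_D=\sqrt{1-s}.$$

Let $\mathbf H=H(0,\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/2$, and define
$$h=\frac{2|e|H}{\hbar c}\sqrt{\sin^2\theta+w\cos^2\theta},\qquad \sigma=\frac{\sin\theta}{\sqrt{\sin^2\theta+w\cos^2\theta}},\qquad\gamma=\sqrt{1-\sigma^2}.$$
Measure lengths in units of $h^{-1/2}$. For a plane wave along the facet, $-iD_y$ and $-i\sqrt wD_z$ become, up to signs,
$$P=\sigma\tau+\gamma k,\qquad Z=\gamma\tau-\sigma k .$$
The pair $(\xi,k)$ labels the two wavenumbers.

After a relative phase $\pm i$ is removed, the profiles $f$ of $\eta_N$ and $g$ of $\eta_D$ can be taken real, with $g(0)=0$. In units of $\kappa_bh$, the energy is
$$Q=Q_0-\delta(\|f\|^2-\|g\|^2),$$
$$Q_0=\int\Big[c_N^2f'^2+c_D^2g'^2+P^2(c_D^2f^2+c_N^2g^2)+Z^2(f^2+g^2)+2sP(f'g-fg')-2v\sigma fg\Big]dx. \tag{2.4}$$
Here $|\delta|=\alpha_0(T_+-T_-)/2\kappa_bh$, and $\delta>0$ in concert. An integration by parts gives the equivalent form
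$$Q_0=c_N^2\|f'+Pg\|^2+c_D^2\|g'+Pf\|^2+\|Z\eta\|^2+2\sigma(1-v)\langle f,g\rangle, \tag{2.5}$$
where $\eta=(f,g)$.

Let $E_s$ be the infimum of $Q/\|\eta\|^2$ over $f,g,\xi,k$, and let $E_b$ be the same quantity on the whole line. Moving a bulk state far from the wall shows that $E_s\le E_b$. Nucleation occurs at the reduced temperature
$$t\equiv\frac{T_+-T}{T_+-T_-}=\frac{E+|\delta|}{2|\delta|}. \tag{2.6}$$
Stability gives $Q_0$ a positive lower bound, so the right side increases strictly with $H$. Inverting it gives $H_{c3}(T)$ for $E=E_s$ and $H_{c2}(T)$ for $E=E_b$.

## III. $H_{c3}$ for $AB$ models

Each component now has its own scalar equation, isotropic in the basal plane. A rescaling of $z$ makes it fully isotropic. A free component therefore has the ratio $1/\Theta$ for every $\theta$, and a suppressed component has the ratio 1.

Now tilt a basal-plane field out of the facet, so that $\mathbf H=H(\sin\nu,\cos\nu,0)$. Define the cusp slope
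$$S=\limsup_{\nu\to0}\frac{1-H_{c3}(\nu)/H_{c3}(0)}{|\nu|}.$$
Rescaling $z$ does not change $\nu$. Wherever $H_{c3}>H_{c2}$, Eq. (2.2) thus gives
$$S=S_0\equiv\sqrt{\mu_2}/\Theta=1.297, \tag{3.1}$$
independently of temperature and of all coefficients.

## IV. $H_{c3}$ for $E$ models

### A. $\mathbf H\parallel\hat{\mathbf z}\times\hat{\mathbf n}$

Here $\sigma=0$, and
$$Q_0=q_{c_N}[f]+q_{c_D}[g]+k^2(c_D^2\|f\|^2+c_N^2\|g\|^2)+2(c_N^2-c_D^2)k\langle f',g\rangle .$$
The ideal-ratio rule is the statement
$$E_b=\min(c_N-\delta,\;c_D+\delta),\qquad E_s=\min(\Theta c_N-\delta,\;c_D+\delta). \tag{4.1}$$
These are the values at $k=0$, so only lower bounds are needed to prove it. The observed kink in $H_{c2}$ requires $s\delta>0$. We therefore take $s>0$ in concert and $s<0$ in opposition.

By rescaling $x$, $k$ and the energy, we can set the larger of $c_N,c_D$ equal to 1. The smaller is then
$$\beta=\sqrt{\frac{1-|u|}{1+|u|}},$$
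and $|u|\le0.46$ implies $\beta>0.608$.

We first eliminate $k$. For normalized $f$ and $g$, let $e_N=q_{c_N}[f]-E_N$ and $e_D=q_{c_D}[g]-E_D$, with constants $E_N,E_D$ that make both nonnegative. Suppose that, for all such $f,g$ and all $\xi$,
$$(1-\beta^2)|\langle f',g\rangle|\le c_N\sqrt{e_N}+c_D\sqrt{e_D}. \tag{4.2}$$
Then $Q_0[af,bg]\ge E_Na^2+E_Db^2$ for all $a,b,k$, because
$$a^2e_N+k^2c_N^2b^2+b^2e_D+k^2c_D^2a^2\ge2|kab|\left(c_N\sqrt{e_N}+c_D\sqrt{e_D}\right).$$

Next we bound the matrix element. Since $g(0)=0$, any function $V$ satisfies
$$(1+\beta)\langle f',g\rangle=\langle c_Nf'+Vf,g\rangle-\langle f,c_Dg'+Vg\rangle .$$
For $\xi>0$ choose $V=-\varphi_\xi'/\varphi_\xi$ and set $G=1-\mu(\xi)$. For $\xi\le0$ choose $V=\tau$ and set $G=0$. In both cases $V(0)\ge0$ and $V^2-V'=\tau^2-1+G$. Also $V'\le1$, as shown in the Appendix. Hence $V^2-cV'\le\tau^2-c+G$ for $c\le1$, and Eq. (2.3) gives
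$$(1+\beta)|\langle f',g\rangle|\le\sqrt{q_{c_N}[f]-c_N+G}+\sqrt{q_{c_D}[g]-c_D+G}. \tag{4.3}$$

On the whole line the same argument applies with $V=\tau$ and $G=0$. It proves (4.2) with $E_N=c_N$ and $E_D=c_D$ whenever $\beta\ge1/2$. Thus **the bulk formula in (4.1) is exact for $|u|\le0.6$.** This is close to the bulk mixing threshold 0.61 quoted in Ref. [8] (see also [12]).

For the surface problem we shall also use the elementary inequality
$$a\sqrt{X^2+m}-bX\ge\sqrt{(a^2-b^2)m}\qquad(a\ge b\ge0,\ m\ge0). \tag{4.4}$$

#### 1. Concert, $|u|\le0.46$

Here $(c_N,c_D)=(1,\beta)$. Since $\delta>0$, it suffices to prove (4.2) with $E_N=E_D=\Theta$. Its left side decreases with $\beta$ and its right side increases, so we need only treat $\beta=0.608$.

Put
$$m=1-\Theta-G\ge0,\qquad X^2=q_1[f]-1+G,\qquad Y^2=q_\beta[g]-\beta=\|\beta g'+\tau g\|^2 .$$
Then $e_N=X^2+m$, $e_D\ge Y^2+0.0178$, and $G\le0.41$. By (4.3) and (4.4), the right side of (4.2) exceeds the left by at least
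$$0.919\sqrt m+\Phi(Y),\qquad \Phi(Y)=0.608\sqrt{Y^2+0.0178}-0.392\sqrt{Y^2+0.41}. \tag{4.5}$$

The function $\Phi$ is increasing, and $\Phi(0)>-0.17$. On $0\le Y\le0.52$, the first square root in $\Phi$ is at least $0.96Y+0.037$, by the Schwarz inequality. The second is at most $0.641+0.355Y$, by convexity. Hence $\Phi(Y)\ge0.445(Y-0.52)$ on this interval.

The Appendix shows that $\lambda(1)\ge1.45$. For $\xi\le\xi_0$ we have $\xi/\sqrt\beta<1$, so $Y^2\ge0.45\beta>0.52^2$. Expression (4.5) is then nonnegative.

For $\xi=\xi_0+\ell$ with $\ell>0$, the triangle inequality gives $Y\ge0.52-\ell$. Therefore $\Phi\ge-\min(0.445\ell,\,0.17)$. Equation (A2) gives $0.919\sqrt m\ge0.459\min(\ell,0.4)$, which outweighs this. Thus (4.2) holds for every $\xi$.

#### 2. Opposition, $|u|\le0.46$

Now $(c_N,c_D)=(\beta,1)$, and we take $E_N=\beta\Theta$ and $E_D=1$. By (4.3), it suffices to show $\Psi_N+\Psi_D\ge0$, where
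$$\Psi_N=\beta\sqrt{e_N}-(1-\beta)\sqrt{e_N+G-\beta(1-\Theta)},\qquad \Psi_D=\sqrt{e_D}-(1-\beta)\sqrt{e_D+G}.$$
Suppose that $G\le\bar G$ and $\sqrt{\lambda-1}\ge\bar L$ on some range of $\xi$. Since $e_D\ge\lambda-1$,
$$\Psi_D\ge\bar L-0.392\sqrt{\bar L^2+\bar G},\qquad \Psi_N\ge0.608\sqrt{e_N}-0.392\sqrt{e_N+\bar G-0.249}.$$

If $\bar G<0.249$, Eq. (4.4) gives $\Psi_N\ge\sqrt{0.216(0.249-\bar G)}$. Otherwise the bound on $\Psi_N$ increases with $e_N$, and we insert a lower bound for $e_N$. For $\xi\le1.2$ we use $e_N\ge0$. For $\xi\ge1.2$, where $\mu$ is increasing, we use
$$e_N\ge\beta[\mu(\xi/\sqrt\beta)-\Theta]\ge0.608(0.409-\bar G).$$

The results are in Table I. In each row, $\bar G$ comes from Eq. (A3) at the left endpoint, and $\bar L$ comes from Eq. (A4) at the right endpoint. The first row uses $G\le1-\Theta$.

**Table I.** Bounds for the case of opposition.

| $\xi$ | $\bar G$ | $\bar L$ | $\Psi_N\ge$ | $\Psi_D\ge$ |
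|---|---|---|---|---|
| below 1.2 | 0.410 | 0.479 | −0.158 | 0.165 |
| 1.2 to 1.4 | 0.353 | 0.341 | −0.034 | 0.072 |
| 1.4 to 1.6 | 0.302 | 0.238 | 0.020 | 0.003 |
| 1.6 to 1.8 | 0.250 | 0.163 | 0.066 | −0.044 |
| 1.8 to 2.1 | 0.192 | 0.087 | 0.110 | −0.089 |
| above 2.1 | 0.122 | 0 | 0.165 | −0.137 |

The sum is positive in every row. Together with the previous case, this proves that **the rule (4.1) holds at all fields and temperatures for $|u|\le0.46$.**

#### 3. Breakdown of the rule

Return to the case of concert. In the rescaled units, and measured from $-\delta$, the energy is $Q_0+d\|g\|^2$ with
$$d=\frac{2\delta}{\sqrt{1+|u|}}=(1-\beta)\frac{H^*}{H}.$$
Here $H^*$ is the field at the kink of $H_{c2}$. The rule predicts the lowest value $\min(\Theta,\beta+d)$.

Take $\xi=\xi_0$ and the trial state
$$f=\varphi,\qquad g=bk\,p\varphi,\qquad p(x)=x-\tfrac27x^2 .$$
Write $\langle F\rangle=\int F\varphi^2dx$ and $U=\tau^2-\Theta$. The equation $\varphi''=U\varphi$ gives $\|(p\varphi)'\|^2=\langle p'^2\rangle-\langle Up^2\rangle$. Also $\langle\varphi',p\varphi\rangle=-\langle p'\rangle/2$. The Rayleigh quotient is therefore
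$$\Theta+k^2\left[\beta^2-(1-\beta^2)\langle p'\rangle b+Bb^2\right]+O(k^4),$$
$$B=\beta^2\langle p'^2\rangle+(1-\beta^2)\langle Up^2\rangle+d\langle p^2\rangle .$$
We insert the averages (A6) and minimize over $b$. For $d\ge\max(0,\Theta-\beta)$, where $B>0$, the coefficient of $k^2$ becomes
$$K=\beta^2-\frac{0.0787\,(1-\beta^2)^2}{B},\qquad B=0.4821\beta^2-0.0710+0.3339\,d . \tag{4.6}$$

Let $|u|\ge0.49$, so that $\beta\le0.5851<\Theta$, and choose $d=\Theta-\beta$. Then
$$\beta^2B=\beta^2(0.4821\beta^2-0.3339\beta+0.1260).$$
Its derivative is $\beta$ times a positive quadratic with no real zero, so it increases with $\beta$. Consequently
$$\beta^2B<0.0329<0.0340<0.0787(1-\beta^2)^2,$$
which means $K<0$. By continuity, $E_s$ lies strictly below the value (4.1) on an interval of fields.

Thus **for $0.49\le|u|\le0.6$ the ideal-ratio rule is false.** Every state with $k=0$ obeys the bound (4.1), so the nucleating surface state has $k\ne0$, while $H_{c2}$ is still given by $k=0$. The threshold on a prism facet therefore lies between 0.46 and 0.49. This is well below the value 0.59 found numerically for the basal face [8].

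Near threshold, the interval just constructed lies at fields too high for Ginzburg-Landau theory to be quantitative. It descends quickly as $|u|$ grows. At $|u|=0.55$, Eq. (4.6) shows that the rule fails throughout $2.3\le H/H^*\le8.9$.

### B. $\mathbf H$ at an arbitrary angle in the facet

Set $\Omega^2=1-s\sigma^2$ and $\omega=c_N\Omega$. When $g=0$, the potential in (2.4) is
$$c_D^2P^2+Z^2=\Omega^2\left(\tau-\frac{s\sigma\gamma k}{\Omega^2}\right)^2+\frac{c_D^2k^2}{\Omega^2}.$$
Let $E_1(\xi,k)$ and $f_{\xi k}$ be the ground energy and normalized ground state of this scalar problem. At the surface, $E_1$ has a unique nondegenerate minimum $E_*=\Theta\omega$, with $k=0$, and it is bounded away from $E_*$ outside any neighborhood of that point. In the bulk, $\xi$ drops out and the same holds with $E_*=\omega$. Call the minimizing state $f_*$.

The two components are coupled through
$$Q_0[f,g]=Q_0[f,0]+Q_0[0,g]+2\langle g,Wf\rangle,\qquad W=s(2P\partial_x+\sigma)-v\sigma .$$
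At $k=0$, $W$ is invariant under rescaling of $\tau$. The quantity $\Gamma=\|Wf_*\|^2$ then follows from Eq. (A7) at the surface and from a Gaussian integral in the bulk:
$$\Gamma_s=\sigma^2\left[\tfrac12(3+\Theta^2-\mu_2)s^2-2\mu_2sv+v^2\right],\qquad \Gamma_b=\sigma^2(2s^2+v^2). \tag{4.7}$$

#### 1. The ratio near $T_+$

Consider the case of concert, with any stable $u$ and $v$. Put $\Delta=2\delta$, which is large near $T_+$. We show that, for both the surface and the bulk,
$$E+\delta=\inf\frac{Q_0+\Delta\|g\|^2}{\|\eta\|^2}=E_*-\frac\Gamma\Delta+O(\Delta^{-3/2}). \tag{4.8}$$

For the upper bound, take $f=f_*$ and $g=-(1-e^{-\sqrt\Delta x})Wf_*/\Delta$. The cutoff factor is omitted in the bulk. Then $\Delta\|g\|^2+2\langle g,Wf_*\rangle=-\Gamma/\Delta+O(\Delta^{-3/2})$ and $Q_0[0,g]=O(\Delta^{-3/2})$, as required.

For the lower bound, Eq. (2.5) gives
$$Q_0\ge(1-|s|)\left(\|\eta'\|^2+\|\tau\eta\|^2+k^2\|\eta\|^2\right)-C\|\eta\|^2, \tag{4.9}$$
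with $C$ independent of $\xi$ and $k$. We may therefore assume that $k$ is bounded and $\xi$ is bounded below. On this set $\|Wf_{\xi k}\|^2$ is smooth and bounded.

We claim that there is a constant $\Delta_0$ such that
$$Q_0[f,g]+\Delta_0\|g\|^2\ge E_*\|\eta\|^2\qquad\text{whenever }f\perp f_{\xi k}. \tag{4.10}$$
Otherwise there would be normalized counterexamples with $\Delta_0\to\infty$. Regard them as functions of $\tau$. By (4.9), a subsequence converges strongly in $L^2$ and weakly in the energy norm, with $k$ converging and $\xi$ tending to a finite limit or to $+\infty$. The limit has $g=0$ and $\|f\|=1$. Its energy is at most $E_*$, by lower semicontinuity of the squares in (2.5).

If the wall recedes to infinity, that energy is at least $\omega>\Theta\omega$. In the remaining cases $f$ is orthogonal to the scalar ground state, so its energy again exceeds $E_*$. This contradiction proves (4.10).

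Now write a general $f$ as $af_{\xi k}+f_\perp$, and apply (4.10) to $(f_\perp,g)$:
$$\begin{aligned}Q_0+\Delta\|g\|^2-E_*\|\eta\|^2&\ge a^2(E_1-E_*)+2a\langle g,Wf_{\xi k}\rangle+(\Delta-\Delta_0)\|g\|^2\\&\ge a^2\left[E_1-E_*-\frac{\|Wf_{\xi k}\|^2}{\Delta-\Delta_0}\right].\end{aligned}$$
Because the minimum of $E_1$ is nondegenerate, the bracket is at least $-\Gamma/\Delta-O(\Delta^{-2})$. This completes the proof of (4.8).

Equation (2.6) now reads $t=E_*/\Delta-\Gamma/\Delta^2+O(\Delta^{-5/2})$. Since $H\propto1/\Delta$, inversion gives
$$H\propto\frac t{E_*}\left[1+\frac{\Gamma t}{E_*^2}+O(t^{3/2})\right].$$
Dividing the surface result by the bulk one, we obtain
$$\boxed{\frac{H_{c3}}{H_{c2}}=\frac1\Theta\left[1+\frac{\Lambda\sin^2\theta}{(1+s)\,[(1-s)\sin^2\theta+w\cos^2\theta]}\;t+O(t^{3/2})\right]} \tag{4.11}$$
with
$$\begin{aligned}\Lambda&=\frac{3-3\Theta^2-\mu_2}{2\Theta^2}s^2-\frac{2\mu_2}{\Theta^2}sv+\frac{1-\Theta^2}{\Theta^2}v^2\\&=1.967s^2-3.363sv+1.872v^2 .\end{aligned}$$

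This quadratic form is positive definite. Hence **the ratio exceeds $1/\Theta$ just below $T_+$ for every $\theta\ne0$, unless $u=v=0$.** The effect is of second order in the couplings, so it is absent from a first-order treatment.

#### 2. Existence at lower temperatures

The trial state $(f_*,0)$ gives $E_s\le\Theta\omega-\delta$. To conclude that $H_{c3}>H_{c2}$ we need a bulk lower bound valid for all $k$.

With $\eta_\pm=(f\pm g)/\sqrt2$, Eq. (2.4) becomes
$$Q_0=\|\eta'\|^2+\|P\eta\|^2+\|Z\eta\|^2+2s\langle\eta_+'+P\eta_+,\ \eta_-'-P\eta_-\rangle-v\sigma(\|\eta_+\|^2-\|\eta_-\|^2).$$
Choose $\rho_\pm\in[0,1]$ with $\rho_+\rho_-\ge s^2$. The cross term is then at least $-\sum_\pm\rho_\pm\|\eta_\pm'\pm P\eta_\pm\|^2$. On the whole line this leaves two independent oscillators, so
$$Q_0\ge\sum_\pm e_\pm\|\eta_\pm\|^2,\qquad e_\pm=\sqrt{(1-\rho_\pm)(1-\rho_\pm\sigma^2)}\pm(\rho_\pm-v)\sigma. \tag{4.12}$$

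Take $|u|\le0.46$ and the weak-coupling value $v=0$. Put $r=\sigma^2$, and define $\varepsilon\ge0.6\,\omega$ by $\varepsilon^2=0.36(1+|s|)(1-|s|r)$. Direct substitution shows that $e_\pm\ge\varepsilon$ for
$$\rho_\pm=\frac{1-\varepsilon^2}{1+r\mp2\varepsilon\sigma}\le1 .$$
It remains to meet the condition $\rho_+\rho_-\ge s^2$. There are two cases.

(i) Suppose $\sigma\le\varepsilon$. We need $(1-\varepsilon^2)^2-s^2[(1+r)^2-4\varepsilon^2r]\ge0$. Here $\varepsilon^2\le0.5256-0.1656r$, which forces $r<1/2$. The left side decreases with $\varepsilon^2$ and with $s^2$. It is therefore at least $0.013+0.178r-0.325r^2>0$.

(ii) Suppose $\sigma\ge\varepsilon$. We take $\rho_+=1$ instead, so that $e_+=\sigma\ge\varepsilon$. Since $\varepsilon\sigma\le0.6$, the condition $\rho_-\ge s^2$ follows from
$$0.36|s|(1-r)+s^2(2.2+0.64r)\le0.64 .$$
This is linear in $r$ and holds at $r=0$ and $r=1$.

Thus $E_b\ge0.6\,\omega-|\delta|$, and $0.6>\Theta$. For $|u|\le0.46$, $v=0$ and **every** $\theta$, it follows that **$H_{c3}>H_{c2}$ at all $T<T_+$ in concert, and at all sufficiently large $t$ in opposition.**

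For $\mathbf H\parallel\hat{\mathbf c}$ we can be more quantitative and allow $v\ne0$. Choose $\rho_+=1$ and $\rho_-=u^2$, and restore the SBF term $-2\delta\langle\eta_+,\eta_-\rangle$. Then
$$E_b\ge1-u^2-\sqrt{(u^2-v)^2+\delta^2}.$$
Let $R=1-u^2-\Theta\sqrt{1-u^2}$, and suppose $R>|u^2-v|$. In opposition we have $E_s<E_b$ whenever $2R|\delta|<R^2-(u^2-v)^2$. By (2.6), surface superconductivity is present for
$$t>1+\frac{\Theta R\sqrt{1-u^2}}{R^2-(u^2-v)^2}. \tag{4.13}$$
For the parameters $u=0.46$, $v=0.1$ of Ref. [8], this includes all $t\ge3.42$. The equality $H_{c3}=H_{c2}$ reported there for this geometry can therefore hold only over a limited range below $T_+$.

### C. $\mathbf H$ tilted out of the facet

Finally let $\mathbf H=H(\sin\nu,\cos\nu,0)$ with $\nu>0$ small. We take the case of concert with $0<s\le0.46$. By Sec. IV A, the rescaled energy at $\nu=0$ is exactly $\Theta$ for every $d\ge0$.

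Choose the vector potential along $z$, and consider real functions independent of $z$. After integration by parts and a choice of sign for $\eta_D$, the rescaled energy is
$$\int\Big[(\partial_x\eta_N)^2+\beta^2(\partial_y\eta_N)^2+\beta^2(\partial_x\eta_D)^2+(\partial_y\eta_D)^2-2(1-\beta^2)\,\partial_x\eta_N\,\partial_y\eta_D+\cos^2\!\nu\,(x-\xi)^2|\eta|^2+d\,\eta_D^2\Big]dx\,dy,$$
where now $\xi=y\tan\nu$. Use the trial state
$$\eta_N=\varphi_\xi(x)\psi(y),\qquad \eta_D=b\,p(x)\varphi(x)\psi'(y),$$
with $p$ and the optimal $b$ of Sec. IV A 3. Let $\psi$ be a normalized Gaussian of width of order $\nu^{-1/2}$, centered where $\xi=\xi_0$.

Each derivative of $\psi$, and each factor $\xi-\xi_0$, is then of order $\nu^{1/2}$. The energy is at most
$$\Theta+K\|\psi'\|^2+\mu_2\|(\xi-\xi_0)\psi\|^2+O(\nu^{3/2}),$$
with $K$ given by (4.6). In the present range $K>0.07$. If the SBF axes rotate with the field, the extra energy is $O(\nu\|\eta_D\|)+O(\nu^2)$, which is within the error term.

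The best width gives $\Theta+\nu\sqrt{K\mu_2}+O(\nu^{3/2})$. At fixed temperature the product of $H$ and the energy is constant. Therefore
$$\boxed{S\le S_0\sqrt K<S_0\sqrt{\frac{1-|u|}{1+|u|}}} \tag{4.14}$$
with $K$ evaluated at $H=H_{c3}(0)$. For $|u|=0.46$, this gives $S<0.79$ at all temperatures, and $S<0.64$ once $H_{c3}\ge H^*$.

## V. Relation to experiment and conclusions

**Table II.** Results for a specular prism facet. The $E$-model entries for basal-plane fields assume the sign $s\delta>0$ required by the kink in $H_{c2}$.

| Field | $AB$ models | $E$ models |
|---|---|---|
| In facet and basal plane | Ideal-ratio rule | Rule exact for $\lvert u\rvert\le0.46$; fails in concert for $0.49\le\lvert u\rvert\le0.6$ |
| In facet, $\theta\ne0$, higher-$T_c$ component free | Ratio 1.695 near $T_+$ | Ratio above 1.695 near $T_+$, Eq. (4.11) |
| In facet, any $\theta$ | Ideal-ratio rule | For $\lvert u\rvert\le0.46$, $v=0$: $H_{c3}>H_{c2}$ always in concert, and at large $t$ in opposition |
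| Basal, tilted out of facet, higher-$T_c$ component free | $S=1.297$ | Eq. (4.14); $S<0.79$ at $\lvert u\rvert=0.46$ |

The last row offers the most direct test. For the measured geometry, $\hat{\mathbf n}=\hat{\mathbf a}$ and $\mathbf H\parallel\hat{\mathbf a}^*$, all the models retained in Ref. [8] give the same $H_{c3}(T)$ curve. The tests proposed there to separate them require other crystal faces. The cusp separates the two families on the existing face. If the kink in $H_{c2}$ is caused by a gradient coupling $|u|=0.46$, then $S$ at $H^*$ is less than half of 1.297. If the components are uncoupled, as in the $AB$ models or the refined $E_{2u}$ model with $\kappa_2=\kappa_3=0$, then $S=1.297$.

This test needs a nearly specular facet. The ratios measured by Keller *et al.* are below 1.695, which has been attributed to diffuse scattering [7], so we do not attempt a fit to those data.

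Equation (4.13) also bears on the interpretation of experiments. With the values $T_+=508$ mK and $T_+-T_-=35$ mK used in Ref. [8], it guarantees surface superconductivity for $\mathbf H\parallel\hat{\mathbf c}$ below about 0.39 K, even in opposition. Within the model, a signal in that range does not require the antiferromagnetic moment to reorient at the surface.

Several points remain open. The $k$-mixing threshold has been bracketed, but not determined exactly. Equation (4.11) is asymptotic in $t$, and Eq. (4.14) is only an upper bound. We have not treated the basal face $\hat{\mathbf n}=\hat{\mathbf c}$ or rough surfaces.

## Appendix

We collect here the properties of the half-line oscillator used in Sec. IV.

**1. The bound $V'\le1$.** For $\mu<1$, the decaying solution is
$$\varphi_\xi\propto e^{-\tau^2/2}\int_0^\infty e^{-y^2-2\tau y}\,y^{-(1+\mu)/2}\,dy .$$
The integral is the Laplace transform of a positive function, so its logarithm is convex in $\tau$. Hence $V'=-(\ln\varphi_\xi)''\le1$.

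**2. The bound $\lambda(1)\ge1.45$.** Put $n(x)=1+0.85x+0.15x^2$ and $V=x-1-1/x+1/n$. Then
$$(x-1)^2+V'-V^2-1.45=\frac{x}{n^2}\left(0.29-0.325125x+0.05025x^2+0.034875x^3\right).$$
The cubic is convex for $x>0$. Its tangent at $x=1.35$ has positive intercept and positive slope, so the cubic is positive. Equation (2.3) now gives $q_1[g]\ge1.45\|g\|^2$ for $g$ vanishing near the wall. By density, this holds for all $g$ with $g(0)=0$.

**3. The Neumann eigenvalue.** Equation (2.3) with $V=\tau$ gives $\xi\varphi_\xi(0)^2\ge1-\mu$. With (2.1), for $\xi\ge\xi_0$,
$$\mu'\ge\frac{(\xi^2-\mu)(1-\mu)}{\xi}. \tag{A1}$$
Write $\xi=\xi_0+\ell$ and $m=\mu-\Theta$. At any point with $0<\ell\le0.4$ and $m<\ell^2/4$, Eq. (A1) implies
$$m'\ge0.369\,\ell\,\frac{2\xi_0+0.75\ell}{\xi_0+\ell}>\frac\ell2 .$$
Thus $m-\ell^2/4$, which vanishes at $\ell=0$, cannot become negative on this range. Since $m$ is increasing,
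$$m\ge\tfrac14\min(\ell,0.4)^2. \tag{A2}$$

In terms of $G=1-\mu$, Eq. (A1) reads $(\xi e^{-\xi^2/2}/G)'\ge e^{-\xi^2/2}$. We integrate from $\xi_0$, using
$$\frac{\xi_0e^{-\Theta/2}}{1-\Theta}+\int_{\xi_0}^1e^{-y^2/2}dy>1.55 .$$
For $\xi\ge1$ this gives
$$G\le\frac{\xi e^{-\xi^2/2}}{1.55+I(\xi)},\qquad I(\xi)=\int_1^\xi e^{-y^2/2}dy. \tag{A3}$$

**4. The Dirichlet eigenvalue.** Let $\chi$ be the normalized Dirichlet ground state, and put $L=\sqrt{\lambda-1}$ and $F=\chi'+\tau\chi$. Then $\|F\|=L$ and $F'=\tau F-L^2\chi$. Hadamard's formula gives $\lambda'=-\chi'(0)^2$, so
$$-2LL'=F(0)^2=-2\int\tau F^2dx+2L^2\langle\chi,F\rangle\le2\xi L^2+2L^3 .$$
Equivalently, $(e^{-\xi^2/2}/L)'\le e^{-\xi^2/2}$. Integrating from $\xi=1$, where $L^2\ge0.45$, we find
$$L\ge\frac{e^{-\xi^2/2}}{0.905+I(\xi)}. \tag{A4}$$
Table I uses $I=0.1093,\ 0.1953,\ 0.2603,\ 0.3076,\ 0.3529$ at $\xi=1.2,\ 1.4,\ 1.6,\ 1.8,\ 2.1$.

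**5. Moments of $\varphi$.** We use a standard recursion method [9,13]. With $U=x^2-2\xi_0x$, one has $(\varphi^2)'''=4U(\varphi^2)'+2U'\varphi^2$. Multiplying by $x^j$ and integrating gives, for $M_j=\langle x^j\rangle$,
$$(j+1)M_{j+1}=(2j+1)\xi_0M_j+\tfrac14j(j-1)(j-2)M_{j-3}+\tfrac12\varphi(0)^2\delta_{j2}. \tag{A5}$$
Hence $M_1,\dots,M_6=0.76818,\ 0.88516,\ 1.26031,\ 2.06926,\ 3.78305,\ 7.54070$. For $p=x-2x^2/7$,
$$\langle p'\rangle=0.5610,\quad\langle p'^2\rangle=0.4111,\quad\langle p^2\rangle=0.3339,\quad\langle Up^2\rangle=-0.0710. \tag{A6}$$

The recursion also gives $\langle\tau^2\rangle=\Theta/2$ and $\langle\tau^4\rangle=\frac38(1+\Theta^2-\mu_2)$. Integration by parts yields
$$2\int\tau\varphi\varphi'dx=\mu_2-1,\qquad\|\tau\varphi'\|^2=1-\mu_2-\langle\tau^4\rangle+\Theta^2/2 .$$
Therefore
$$\langle\varphi,(2\tau\partial_x+1)\varphi\rangle=\mu_2,\qquad\|(2\tau\partial_x+1)\varphi\|^2=\tfrac12(3+\Theta^2-\mu_2). \tag{A7}$$
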